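\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill{\bf Q.E.D.}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Electrostatic skeletons of convex polygons and of finite intersections of discs in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Eremenko's conjecture that every convex polygon $K$ has a unique electrostatic skeleton. This is a positive measure $\nu$ on $K$, whose support is nowhere dense and does not separate the plane, such that
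$$
\int\log|z-\zeta|\,d\nu(\zeta)=\int\log|z-\zeta|\,d\omega(\zeta),\qquad z\notin K,
$$
where $\omega$ is the equilibrium measure of $K$. The support is a tree of analytic arcs whose leaves are the vertices of $K$. The result extends to finite intersections of discs and half-planes. In dimension three and higher, with the same definition, every convex polytope has infinitely many skeletons.

The measure is obtained by continuing the Green function through the sides and gluing the branches along contours on which they agree. A concavity property of logarithmic potentials on circles shows that the contours can be chosen, level by level, in exactly one way.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the problem of moving the equilibrium charge of a convex set onto a tree inside it without changing the exterior field. Let $K\subset\C$ be a compact convex set with non-empty interior $D$. Denote by $\omega$ its equilibrium measure and by $\Phi$ a conformal map of $\C\setminus K$ onto the exterior of the unit disc. The function
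\begin{equation}\label{green}
g(z)=\int\log|z-\zeta|\,d\omega(\zeta)-\log\capa K
\end{equation}
is continuous in the plane, vanishes on $K$, and equals $\log|\Phi|$ outside $K$.

\begin{definition}[\cite{ELR,LR}]\label{def:skeleton}
An electrostatic skeleton of $K$ is a positive measure $\nu$ such that
\begin{itemize}
\item[1)] its support $S$ is contained in $K$ and has empty interior;
\item[2)] $\C\setminus S$ is connected;
\item[3)] $\nu$ and $\omega$ have the same logarithmic potential outside $K$.
\end{itemize}
\end{definition}

The unit mass at the centre is a skeleton of a disc, and the arcsine law on the focal segment is a skeleton of an ellipse. The analogous object for the area measure is called a mother body. Gustafsson \cite{Gus} proved that every convex polyhedron has exactly one mother body.

Skeletons arise in the theory of planar orthogonal polynomials. Every limit of the zero distributions of the polynomials orthogonal with respect to area on $K$ satisfies 3). For the equilateral triangle and the square the zeros lie on the segments from the centre to the vertices \cite{MS}. Lenses and other domains with special corners are treated in \cite{LSS,MSS,MW}.

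For some exponential weights of the normal matrix model, Stokes' theorem turns the planar orthogonality into orthogonality on a contour that can be deformed \cite{BBLM,BGM}. Balogh, Grava and Merzi \cite{BGM} then glue two explicit analytic functions along a curve on which their difference $\phi$ is purely imaginary. The form $d\phi/2\pi i$ is a positive measure on this curve, and a computation with the Schwarz function shows that it has the required exterior field. Their curves are closed, so they obtain what they call a weak mother body: condition 2) fails.

For a convex polygon, condition 2) is the whole difficulty. Eremenko conjectured that
\begin{center}
\emph{every convex polygon has a unique electrostatic skeleton};
\end{center}
see \cite{ELR,LR,Huang}. In \cite{ELR,LR} the Green function is reflected in the sides and the maximum of the resulting branches is taken. This always gives a measure with properties 1) and 3). Property 2) is known for simplices, hence for triangles, and for regular polygons. Recently Huang \cite{Huang} proved the conjecture for quadrilaterals with a line of symmetry. The same paper derives existence from an additional hypothesis on the reflected Green functions, called the condition of strict descent. To our knowledge the conjecture has remained open even for general quadrilaterals.

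In this work we prove the conjecture, using a gluing construction, which resembles that of \cite{BGM}, with one branch for each side. Circular sides need little extra work, so we consider compact sets with non-empty interior of the form
\begin{equation}\label{K}
K=B_1\cap\dots\cap B_n,\qquad n\ge2,
\end{equation}
where each $B_j$ is a closed disc or a closed half-plane, and no $B_j$ contains another. Convex polygons, lenses, half-discs and Reuleaux polygons are examples.

Put $C_j=\partial B_j$. Any two of these curves either cross transversally or are parallel lines. The \emph{vertices} of $K$ are the points of $\partial K$ that lie on at least two of the $C_j$, and $N$ denotes their number. They divide $\partial K$ into $N$ open arcs, the \emph{sides}. The two sides at a vertex lie on different curves $C_i$, $C_j$ and form an interior angle smaller than $\pi$.

\subsection{Statement of results}

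Let $r_j$ be the reflection in $C_j$, so that $\overline{r_j}$ is the Schwarz function of $C_j$. Define the \emph{branches}
\begin{equation}\label{branches}
h_j=g\circ r_j=\Re\phi_j,\qquad \phi_j(z)=\overline{\log\Phi(r_j(z))}.
\end{equation}
The function $h_j\colon K\to[0,\infty]$ is continuous and vanishes exactly on $K\cap C_j$. If $B_j$ is a disc whose centre lies in $K$, then $h_j$ is infinite at that centre. Elsewhere in $D$ it is harmonic and has no critical points, and $\phi_j$ is locally analytic. By the reflection principle, $-h_j$ is the harmonic continuation of $g$ through any side lying on $C_j$.

The following lemma is the basis of both existence and uniqueness.

\begin{lemma}\label{lem:key}
If $z\in D$, $i\ne j$ and $h_i(z)=h_j(z)$, then $\nabla h_i(z)$ is not a positive multiple of $\nabla h_j(z)$.
\end{lemma}

\begin{theorem}[Planar case]\label{thm:main}
Every set of the form \eqref{K}, and in particular every convex polygon, has exactly one electrostatic skeleton $\nu$. It has the following structure.
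\begin{itemize}
\item[(1)] The support of $\nu$ is a tree with at most $2N-3$ arcs. Its leaves are the $N$ vertices of $K$, and the rest of the tree lies in $D$.
\item[(2)] The tree divides $D$ into $N$ regions, one along each side. In the region along a side on $C_j$, the potential of $\nu$ equals $\log\capa K-h_j$.
\item[(3)] Each open arc of the tree is analytic. If it has the branch $h_j$ on its left and the branch $h_i$ on its right, then on this arc
\begin{equation}\label{dnu}
\Re(\phi_j-\phi_i)=0,\qquad d\nu=\frac1{2\pi i}\,d(\phi_j-\phi_i).
\end{equation}
The measure $\nu$ has no atoms.
\end{itemize}
\end{theorem}

\begin{remark}
Closed curves like those of \cite{BGM} appear as limits of skeletons. Let $K_\varepsilon=\{|z|\le1,\ \Re z\le1-\varepsilon\}$. By \eqref{signs} below, $\{h_1=h_2\}$ is a single arc joining the two vertices, and so it carries the skeleton. As $\varepsilon\to0$ the branches tend to $-\log|z|$ and $\log|2-z|$. The skeleton therefore tends to the measure $\frac1{2\pi i}d\log(z(2-z))$ on the left loop of the lemniscate $|z(2-z)|=1$, and not to the point mass at the origin.
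\end{remark}

In \cite{ELR,LR}, Definition~\ref{def:skeleton} is also made in $\R^d$, with the Newtonian potential. There the answer is different.

\begin{theorem}[Higher dimensions]\label{thm:space}
For $d\ge3$, every convex polytope in $\R^d$ with non-empty interior has infinitely many electrostatic skeletons.
\end{theorem}

Theorem~\ref{thm:space} is much softer than Theorem~\ref{thm:main}. It uses the fact that segments are polar for $d\geq3$, and we do not claim that the supports have zero volume. It shows that in these dimensions uniqueness needs an extra hypothesis, even for a simplex.

\medskip
To prove Theorem~\ref{thm:main} we regard $h_j$ as the arrival time of a front that starts from a side. A front stops where it meets another one, and is never allowed to reappear. Such constructions are familiar from the straight skeleton of a polygon \cite{AAAG}. For the present problem, the idea of following the level curves inwards under a hypothesis on the gradients is due to Huang \cite{Huang}. Lemma~\ref{lem:key} shows that the property needed for this always holds. We use no result of \cite{Huang}, and we give a complete construction that also covers circular sides and yields uniqueness. The local study of piecewise harmonic subharmonic functions goes back to \cite{BR,BB}; we prove the facts that we need.

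The sections have the following content.
\begin{itemize}
\item In Sect.~\ref{sec:glue} we reduce the problem to a choice of branches and prove Lemma~\ref{lem:key}.
\item In Sect.~\ref{sec:local} we replace the global condition 2) by local conditions.
\item In Sect.~\ref{sec:sweep} we show that these local conditions have exactly one solution.
\item In Sects.~\ref{sec:main} and \ref{sec:space} we prove the two theorems.
\end{itemize}

We leave two questions open. One is whether the planar skeleton always coincides with the measure obtained from the maximum of all the functions $-h_j$. The other is whether every convex polytope in $\R^d$, $d\ge3$, has a skeleton supported on a set of zero volume.

\section{The associated gluing problem}\label{sec:glue}

\subsection{Reduction to a choice of branches}

\begin{definition}
Let $0<t\le\infty$. A function $T\colon K\to[0,t]$ is $t$-admissible if
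\begin{itemize}
\item[1.] $T$ is continuous and vanishes on $\partial K$;
\item[2.] $T$ is superharmonic in $D$;
\item[3.] at each point $T$ equals one of $h_1,\dots,h_n$ or, when $t<\infty$, the constant $t$.
\end{itemize}
For $t=\infty$ we say that $T$ is admissible.
\end{definition}

Such a function is positive in $D$, and $\min(T,s)$ is $s$-admissible for $0<s<t$.

Let $T$ be admissible. Its \emph{ridge} is the set of points of $D$ near which it is not harmonic. Its \emph{cells} are the components of the rest of $D$. By continuity, the ridge is contained in the union of the sets $\{h_i=h_j\}$ and the centres of the discs. It is therefore nowhere dense, by Lemma~\ref{lem:key}, whose proof in Sect.~\ref{sec:two} is independent of this subsection. On each cell $T$ equals a single branch.

Near a point of a side on $C_j$ we have $T=h_j$, because the other branches are positive at that point. Thus exactly one cell lies along each side. We call these cells \emph{attached}.

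\begin{proposition}\label{prop:reduction}
The relation
\begin{equation}\label{uT}
u(z):=\int\log|z-\zeta|\,d\nu(\zeta)-\log\capa K=
\begin{cases}g(z),&z\notin K,\\-T(z),&z\in K,\end{cases}
\end{equation}
is a bijection between the skeletons $\nu$ of $K$ and the admissible functions $T$ all of whose cells are attached.
\end{proposition}

\begin{proof}
Let $T$ be admissible with all cells attached, and let $u$ be the right-hand side of \eqref{uT}. It is subharmonic in $D$, and harmonic outside $K$ and across the sides. It is finite and continuous at the vertices, which are therefore removable. Hence $\nu=\Delta u/2\pi$ is a positive measure, and \eqref{uT} follows from Liouville's theorem. The support of $\nu$ is nowhere dense. Its complement is connected, since each cell is joined to the exterior through a side.

For the converse we use that a connected plane set $E$ with more than one point is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ran}. This means that
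\begin{equation}\label{thin}
u(z_0)=\limsup_{z\to z_0,\ z\in E\setminus\{z_0\}}u(z),\qquad z_0\in\overline E,
\end{equation}
for every function $u$ subharmonic near $z_0$.

Let $\nu$ be a skeleton with support $S$, and define $u$ by the integral in \eqref{uT}. Then $u=g$ outside $K$, and $u=0$ on $\partial K$ by \eqref{thin}. A harmonic function that vanishes at a point cannot be positive in an angle larger than $\pi$ at that point. Hence the vertices belong to $S$.

Let $W$ be a component of $D\setminus S$. Since $\C\setminus S$ is connected, $\partial W$ contains a point of $\partial K\setminus S$. This point lies on a side, say on $C_j$, and unique continuation gives $u=-h_j$ on $W$. Now \eqref{thin} with $E=\C\setminus S$ shows that at every point of $D$ the function $T=-u$ equals one of the branches.

It remains to prove continuity. At $z_0\in K$ the function $u$ has finitely many limit values, the largest being $u(z_0)$. Suppose that there is a smaller one, and choose a real $c$ between the two that is not a limit value. Then $|u-c|\ge\delta>0$ in a disc $\U$ about $z_0$. The open set $\U\cap\{u<c\}$ is non-empty and omits $z_0$, so one of its components has a boundary point $z_1\in\U$. By \eqref{thin}, $u(z_1)\le c-\delta$. Then $z_1$ lies in that component, a contradiction. So $T$ is admissible, and we have seen that its cells are attached.
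\end{proof}

\subsection{Comparison of two branches}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Gamma$ be the circle or line through $z$ that is orthogonal to $C_i$ and $C_j$, regarded as a circle on the Riemann sphere. If $B_i\cap B_j$ is a strip, $\Gamma$ is a line perpendicular to it. Otherwise a M\"obius map sends $B_i\cap B_j$ to an angle smaller than $\pi$, and $\Gamma$ to a circle centred at its vertex. In both cases $\Gamma$ meets $B_i\cap B_j$ in a single arc. Orient $\Gamma$ so that this arc runs from $C_i$ to $C_j$, and let $J$ be the complementary open arc. Denoting by $\partial_\Gamma$ the derivative along $\Gamma$, we prove the stronger statement
\begin{equation}\label{signs}
h_i(z)=h_j(z)\quad\Longrightarrow\quad \partial_\Gamma h_i(z)>0>\partial_\Gamma h_j(z).
\end{equation}

We first claim that if $g$ takes the same value at two points of $J$, then $\partial_\Gamma g$ is positive at the first and negative at the second.

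Suppose that $\Gamma$ is a line. The orthogonal projection of $K$ on $\Gamma$ lies in the segment $\Gamma\cap B_i\cap B_j$. By \eqref{green}, $g$ has a positive derivative towards infinity on each of the two rays of $J$, and the claim follows.

Suppose that $\Gamma$ is a circle. After a translation it is $\{|\zeta|=\rho\}$. By orthogonality, each of $B_i$, $B_j$ has the form
$$
B=\{\zeta:\ \alpha(|\zeta|^2+\rho^2)\le2\Re(\zeta\bar e)\},\qquad\alpha\ge0,\quad|e|=1.
$$
If $a\in\Gamma\setminus B$, then $\alpha\rho^2>\Re(a\bar e)$, and for $\lambda\ge0$
$$
\alpha\rho^2(\lambda^2+1)\ge2\lambda\alpha\rho^2\ge2\Re(\lambda a\bar e).
$$
So $\lambda a$ is not interior to $B$. Consequently
\begin{equation}\label{ray}
\lambda a\notin D\qquad\text{for all }a\in J,\ \lambda\ge0.
\end{equation}
For $a=\rho e^{i\theta}\in J$ put
$$
m=\int\frac{d\omega(\zeta)}{|a-\zeta|^2},\qquad y=\frac1m\int\frac{\zeta\,d\omega(\zeta)}{|a-\zeta|^2}.
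$$
The point $y$ is the barycentre of a probability measure with support $\partial K$, so $y\in D$. Since $|a-\zeta|^2=\rho^2+|\zeta|^2-2\Re(\bar a\zeta)$, differentiation of \eqref{green} gives
\begin{equation}\label{derivs}
\frac{dg}{d\theta}=-m\Im(\bar ay),\qquad
\frac{d^2g}{d\theta^2}=m\Re(\bar ay)-2\int\frac{(\Im(\bar a\zeta))^2}{|a-\zeta|^4}\,d\omega(\zeta).
\end{equation}
At a critical point, $y=\lambda a$ with $\lambda$ real. By \eqref{ray}, $\lambda<0$, and so $d^2g/d\theta^2<0$. Thus every critical point of $g$ on $J$ is a strict local maximum. There is therefore at most one, and the claim follows.

Both reflections map $\Gamma$ onto itself and reverse its orientation. For $w$ in the open arc $\Gamma\setminus\overline J$, the points $r_j(w)$ and $r_i(w)$ lie in $J$. They are distinct, because the M\"obius map $r_j\circ r_i$ fixes only the points of the sphere common to $C_i$ and $C_j$. When $w$ is close to $C_j$, the point $r_j(w)$ precedes $r_i(w)$ on $J$. By continuity this holds for all $w$, in particular for $w=z$. If $h_i(z)=h_j(z)$, the claim gives
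$$
\partial_\Gamma g(r_j(z))>0>\partial_\Gamma g(r_i(z)),
$$
and \eqref{signs} follows by the chain rule.
\end{proof}

\subsection{The contour at a vertex}\label{sec:vertex}

Let $v$ be a vertex whose sides lie on $C_i$ and $C_j$. Near $v$ the domain $D$ is foliated by arcs of small circles orthogonal to $C_i$ and $C_j$. Along each arc, $h_i-h_j$ passes from a negative to a positive value. By \eqref{signs} it has exactly one zero, which is simple. Hence near $v$ the set $D\cap\{h_i=h_j\}$ is a single analytic arc $\gamma_v$ ending at $v$. It divides a neighbourhood of $v$ in $D$ into two connected parts, one along each side. In the part along $C_i$ we have $h_i<h_j$.

\section{Analysis of admissible functions}\label{sec:local}

\subsection{The local picture at an interior point}

Let $T$ be $t$-admissible, $z_0\in D$ and $s=T(z_0)<\infty$. Let $\mathcal F$ consist of the constant $s$ and of the branches that equal $s$ at $z_0$. By Lemma~\ref{lem:key}, the members of $\mathcal F$ have distinct gradients at $z_0$. So for $f\ne f'$ in $\mathcal F$ the set $\{f=f'\}$ is, near $z_0$, a regular analytic arc. The point $z_0$ divides it into two half-arcs.

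Take a disc $\U$ about $z_0$ so small that, in its closure, these half-arcs cross each concentric circle once and any two of them either coincide or are disjoint. We also require that $T$ equals a member of $\mathcal F$ at each point of $\overline\U$. We call such a disc \emph{small}.

Between consecutive half-arcs, $T$ equals a single member of $\mathcal F$. A half-arc across which this member changes is an \emph{edge}. The edges cut $\U\setminus\{z_0\}$ into open \emph{sectors}, each \emph{labelled} by a member of $\mathcal F$. The \emph{opening} of a sector is its angle at $z_0$, which may be zero. If there is no edge, we regard $\U$ as the only sector.

Near a point of an edge between the labels $f$ and $f'$, the function $T$ is either their minimum or their maximum. Since it is superharmonic,
\begin{equation}\label{min}
T=\min(f,f')\quad\text{across the edge.}
\end{equation}

\begin{lemma}\label{lem:local}
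Suppose that there is at least one edge at $z_0$.
\begin{itemize}
\item[(a)] Every sector has opening at most $\pi$.
\item[(b)] Let an edge separate the labels $h_i$ and $h_j$. At no point of the edge, $z_0$ included, is $\nabla h_j$ a normal vector pointing to the side labelled $h_j$. In particular, if $T=s$ on this edge, then $T<s$ nearby on both sides.
\item[(c)] If $s<t$, the intersection of any sector with $\{T<s\}$ is connected or empty.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e_1,\dots,e_p\in\C$ be the unit tangents of the edges at $z_0$. When the $k$-th edge is crossed counter-clockwise, \eqref{min} shows that the gradient of the label at $z_0$ changes by $-i\lambda_ke_k$ with $\lambda_k>0$. After a full turn, $\sum\lambda_ke_k=0$. So the $e_k$ do not lie in an open half-plane bounded by a line through the origin.

(b) By \eqref{min}, $\nabla h_i-\nabla h_j$ is a normal vector pointing to the side labelled $h_j$. If $\nabla h_j$ were one too, $\nabla h_i$ would be a positive multiple of $\nabla h_j$, contrary to Lemma~\ref{lem:key}.

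(c) Since $s<t$, all labels are branches. Let $\Sigma$ be a sector labelled $h_j$. Both $\Sigma$ and $\U\cap\{h_j<s\}$ are regions between two of the half-arcs. Their intersection can be disconnected only if together they cover $\U\setminus\{z_0\}$. In that case $\Sigma$ contains $\U\cap\{h_j>s\}$. By (a), its opening is then exactly $\pi$, and $\nabla h_j(z_0)$ is its inner normal. This contradicts (b).
\end{proof}

\subsection{Deformation of paths in a cell}

For a cell $W$ of an admissible function $T$, put $W_s=W\cap\{T<s\}$. The next lemma shows that separate parts of a cell never merge as the level rises.

\begin{lemma}\label{lem:paths}
Let $0<s<\infty$. Every path in $W$ with endpoints in $W_s$ is homotopic in $W$, with fixed endpoints, to a path in $W_s$. In particular $W_s$ is connected or empty.
\end{lemma}

\begin{proof}
Let $\tau<\infty$ be the infimum of the numbers $\sigma\ge s$ for which the given path is homotopic to a path in $W_\sigma$. It suffices to deform the path into $W_\tau$. Indeed, a path in $W_\tau$ lies in $W_\sigma$ for some $\sigma<\tau$, and this forces $\tau=s$.

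The level set $L=\{T=\tau\}$ is a compact subset of $D$. Let $E$ be the set of ridge points in $L$ that are limits of points of $W\cap\{T\ge\tau\}$. In a small disc about a point of $L$, every other ridge point of $L$ lies on an edge contained in $L$. By Lemma~\ref{lem:local}(b), such a point is not in $E$. Hence $E$ is finite.

Choose disjoint small discs $\U_z$ about the points $z\in E$, and let $V$ be the union of the concentric open discs of half the radii. By the definition of $E$, the set $L'=(L\cap W)\setminus V$ is a compact subset of $W$. Take $\eta\in C_c^\infty(W)$ with $\eta\ge0$, $\eta=1$ on $L'$, and $\eta=0$ at the endpoints of the path. Let $\psi$ be the flow of $-\eta\nabla T$ for a positive time so short that $\psi(V\cap W)\subset\bigcup\U_z$. Since $\nabla T\ne0$ in $W$, the open set $\psi^{-1}(W_\tau)$ contains $W_\tau\cup L'$.

For small $\varepsilon>0$ we have
$$
W_{\tau+\varepsilon}\subset\psi^{-1}(W_\tau)\cup V.
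$$
Otherwise, points of $W\cap\{T\geq\tau\}$ outside the right-hand side would converge to a point of $L$ that lies neither in $L'$ nor in $V$. That point would belong to $E\subset V$, which is absurd.

Deform the path into $W_{\tau+\varepsilon}$ and apply the flow. The new path lies in the union of $W_\tau$ and of finitely many pairwise disjoint sectors contained in $W$. Divide it into finitely many pieces, each lying either in $W_\tau$ or in one sector $\Sigma$, and each with endpoints in $W_\tau$. By Lemma~\ref{lem:local}(c), a piece in $\Sigma$ can be replaced by a path in $\Sigma\cap W_\tau$. This does not change the homotopy class, because $\Sigma$ is simply connected.
\end{proof}

\subsection{Local conditions for attached cells}

For a $t$-admissible function $T$ and $0<s<t$, consider the following conditions.
\begin{itemize}
\item[$(\mathrm A_0)$] Near each vertex, $T=\min(h_i,h_j)$, where the two sides at the vertex lie on $C_i$ and $C_j$.
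\item[$(\mathrm A_s)$] At each point where $T=s$, every sector meets $\{T<s\}$.
\end{itemize}
Condition $(\mathrm A_s)$ does not depend on the choice of the small discs. It says that no new front appears at time $s$.

\begin{proposition}\label{prop:local}
All cells of an admissible function $T$ are attached if and only if $T$ satisfies $(\mathrm A_s)$ for all $0\le s<\infty$.
\end{proposition}

\begin{proof}
Assume the conditions. Let $W$ be a cell, and let $T$ attain its minimum over $\overline W$ at $z_0$. If $z_0\in D$, then $W$ contains a sector at $z_0$, and $(\mathrm A_{T(z_0)})$ is violated. So $z_0\in\partial K$. By $(\mathrm A_0)$ and Sect.~\ref{sec:vertex}, only attached cells come arbitrarily close to $\partial K$.

Conversely, assume that all cells are attached. In particular there are finitely many. Let $v$ be a vertex with sides on $C_i$ and $C_j$. Suppose that $v\in\overline W$ for a cell $W$ on which $T=h_k$, with $k\ne i,j$. Then $v$ is an isolated point of $K\cap C_k=\{h_k=0\}$. As $s\to0$, the set $W_s$ lies in an arbitrarily small neighbourhood of $K\cap C_k$, and it contains points near $v$ as well as points near a side on $C_k$. This contradicts Lemma~\ref{lem:paths}. Hence only $h_i$ and $h_j$ occur near $v$. On each side of $\gamma_v$ the function $T$ is a single branch, and this branch vanishes on the adjacent side of $K$. This proves $(\mathrm A_0)$.

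Now let $s>0$ and $T(z_0)=s$. Suppose that $T\ge s$ on a sector $\Sigma$ at $z_0$, and let $W$ be the cell containing $\Sigma$. Branches have no critical points, so $z_0$ is a ridge point. For the same reason, and by Lemma~\ref{lem:local}(b), $T>s$ on $\overline\Sigma\setminus\{z_0\}$. For small $\varepsilon$, the non-empty set $\Sigma\cap\{T<s+\varepsilon\}$ therefore stays away from $\partial\U$. It is thus open and closed in $W_{s+\varepsilon}$. But $W$ is attached, so $W_{s+\varepsilon}$ also contains points where $T<s$. This again contradicts Lemma~\ref{lem:paths}.
\end{proof}

\section{Construction of the contours}\label{sec:sweep}

\subsection{The local rule}

Let $T$ be $t$-admissible with $t<\infty$, and let $F$ be the interior of $\{T=t\}$. This is the region that the fronts have not yet reached. In a small disc $\U$ about a point $z_0\in\partial F$, the set $F$ is the union of the sectors labelled by the constant $t$. We call them \emph{free}.

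Let $\Sigma$ be a free sector, and let $h_i$ and $h_j$ be the labels beyond its first and second edge. These edges lie on $\{h_i=t\}$ and $\{h_j=t\}$. By \eqref{min}, $\nabla h_i$ points into $\Sigma$ along the first edge, and $\nabla h_j$ does so along the second.

\begin{lemma}\label{lem:free}
If $i=j$, then $\Sigma=\U\cap\{h_i>t\}$. If $i\ne j$, then $h_i>t$ on $\Sigma$ and on the second edge, and $h_j>t$ on $\Sigma$ and on the first edge. In this case one half-arc of $\{h_i=h_j\}$ divides $\Sigma$ into a connected part $\Sigma_i$ along the first edge, where $h_i<h_j$, and a connected part $\Sigma_j$ along the second edge, where $h_j<h_i$.
\end{lemma}

\begin{proof}
If $i=j$, the edges are the two halves of $\{h_i=t\}$. Let $i\ne j$. The opening of $\Sigma$ is at most $\pi$ by Lemma~\ref{lem:local}(a). If it were $\pi$, both gradients at $z_0$ would be inner normals of $\Sigma$, contrary to Lemma~\ref{lem:key}. So it is smaller than $\pi$.

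The region $\U\cap\{h_i>t\}$ starts at the first edge and has opening $\pi$. It therefore contains $\Sigma$ and the second edge. The same argument applies to $h_j$. Thus $h_i-h_j$ is negative on the first edge and positive on the second, so $\Sigma$ contains a half-arc of $\{h_i=h_j\}$. It cannot contain both, since they have opposite tangents.
\end{proof}

When $i=j$ we put $\Sigma_i=\Sigma$. An \emph{extension} of $T$ is a $t'$-admissible function $T'$, with $t'>t$, such that $\min(T',t)=T$. No branch is locally constant, so the minimum principle gives $\{T'>t\}=F$.

\begin{lemma}\label{lem:rule}
An extension $T'$ satisfies $(\mathrm A_t)$ if and only if, at every $z_0\in\partial F$ and for every free sector $\Sigma$ at $z_0$,
\begin{equation}\label{rule}
T'=\min(h_i,h_j)\quad\text{in $\Sigma$ near $z_0$},
\end{equation}
where $h_i$ and $h_j$ are the labels beyond the edges of $\Sigma$.
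\end{lemma}

\begin{proof}
Assume $(\mathrm A_t)$. A sector of $T'$ that meets $\Sigma$ also meets $\{T'<t\}$. It must then cross an edge of $\Sigma$, so its label is $h_i$ or $h_j$. This proves \eqref{rule} if $i=j$. If $i\ne j$, then by continuity $T'$ equals a single one of these two branches on $\Sigma_i$. On the first edge $T'=t<h_j$, so that branch is $h_i$. Similarly $T'=h_j$ on $\Sigma_j$.

Assume \eqref{rule}. Suppose that a sector of $T'$, at a point $z_0$ where $T'=t$, does not meet $\{T'<t\}$. Then it lies in $F$. So $z_0\in\partial F$, and the sector meets one of the parts $\Sigma_i$. But $T'=h_i$ on $\Sigma_i$ and across the adjacent edge of $\Sigma$. The sector therefore extends across this edge into $\{T'<t\}$, a contradiction.
\end{proof}

\subsection{Passing one level}

\begin{lemma}\label{lem:step}
\begin{itemize}
\item[(a)] For some $t'>0$ there is a $t'$-admissible function satisfying $(\mathrm A_s)$ for $0\le s<t'$.
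\item[(b)] Every $t$-admissible function $T$ with $t<\infty$ has a $t'$-admissible extension satisfying $(\mathrm A_s)$ for $t\le s<t'$.
\item[(c)] If two extensions $T'$, $T''$ of $T$ satisfy $(\mathrm A_t)$, then $\min(T',s)=\min(T'',s)$ for some $s>t$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (b). If $F$ is empty, take $T'=T$. Otherwise, for $z\in\partial F$ choose a small disc $\U_z$, and define $\theta_z$ on $F\cap\U_z$ as $\min(h_i,h_j)$ on each free sector. Any other point $w\in\partial F\cap\U_z$ lies on an edge between a free sector and a label $h_i$. By Lemma~\ref{lem:free}, $\theta_z=h_i=\theta_w$ in $F$ near $w$.

Cover $\partial F$ by finitely many discs concentric with the $\U_z$ and of half the radii. By compactness, the corresponding functions $\theta_z$ agree on the overlaps sufficiently close to $\partial F$. For some $\delta>0$ they thus define a function $\theta$ on
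$$
F_\delta=\{z\in F:\ \dist(z,\partial F)\le\delta\}.
$$
This function is larger than $t$, tends to $t$ at $\partial F$, and is locally the minimum of at most two branches. Choose a finite $t'>t$ such that $\theta>t'$ on the compact set $\{z\in F:\dist(z,\partial F)=\delta\}$, and put
\begin{equation}\label{extension}
T'=\begin{cases}T&\text{on }K\setminus F,\\ \min(\theta,t')&\text{on }F_\delta,\\ t'&\text{on }F\setminus F_\delta.\end{cases}
\end{equation}

The function $T'$ is continuous, and superharmonic in $D\setminus\partial F$. Near all but finitely many points of $\partial F$ it equals a single branch, and the remaining points are removable. On $K\setminus F$, which is the closure of $\{T<t\}$, it equals one of the branches at each point. So $T'$ is an extension of $T$, and it satisfies $(\mathrm A_t)$ by Lemma~\ref{lem:rule}.

Let $t<s<t'$. Near a point where $T'=s$, the function $T'$ is either one branch or the minimum of two branches that agree at the point. In the first case $(\mathrm A_s)$ holds because the gradient does not vanish. In the second case both sectors have opening $\pi$. By Lemma~\ref{lem:local}(b), the gradient of the label is not the inner normal of its sector, so the label decreases in some direction pointing into the sector. This proves (b).

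For (a), repeat the construction with $t=0$, $T=0$ and $F=D$. Take $\theta_z=h_j$ if $z$ is on a side lying on $C_j$, and $\theta_z=\min(h_i,h_j)$ if $z$ is a vertex with sides on $C_i$ and $C_j$. These choices are compatible, since only one branch vanishes at a point of a side.

For (c), Lemma~\ref{lem:rule} shows that $T'=T''$ outside a compact subset of $F$. On that subset both functions exceed some $s>t$.
\end{proof}

\subsection{Passing all levels}

\begin{proposition}\label{prop:global}
There is exactly one admissible function that satisfies $(\mathrm A_s)$ for all $0\le s<\infty$.
\end{proposition}

\begin{proof}
Call a $t$-admissible function \emph{regular} if it satisfies $(\mathrm A_s)$ for all $0\le s<t$. Truncations of regular functions are regular.

Let $T'$ and $T''$ be regular and $t$-admissible, $t\le\infty$. Let $\sigma$ be the supremum of the levels $s<t$ with $\min(T',s)=\min(T'',s)$. By $(\mathrm A_0)$ the two functions agree near $\partial K$, and both are positive in $D$, so $\sigma>0$. Their truncations at $\sigma$ agree by continuity. Lemma~\ref{lem:step}(c) now excludes $\sigma<t$. Hence $T'=T''$.

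Let $t^*$ be the supremum of the finite $t$ for which a regular $t$-admissible function $T_t$ exists. By Lemma~\ref{lem:step}(a), $t^*>0$. By uniqueness, $T_s=\min(T_t,s)$ for $s<t<t^*$. If $t^*$ were finite, $T_t$ would converge uniformly to a regular $t^*$-admissible function, and Lemma~\ref{lem:step}(b) would extend it beyond $t^*$. So $t^*=\infty$.

The increasing limit $T=\lim T_t$ satisfies $\min(T,t)=T_t$ for all $t$. It is therefore continuous with values in $[0,\infty]$, superharmonic in $D$, and satisfies every $(\mathrm A_s)$. It equals a branch at each point of the closure of $\{T<\infty\}$. The boundary of $\{T=\infty\}$ thus consists of centres of the discs, and is finite. Hence $\{T<\infty\}$ is dense in $K$, and $T$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Propositions~\ref{prop:reduction}, \ref{prop:local} and \ref{prop:global} show that $K$ has exactly one skeleton $\nu$. Let $T$ and $u$ be as in \eqref{uT}. We determine the structure of $\nu$.

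First, $T$ is finite. Suppose that $T(c)=\infty$. Then $c\in D$ is the centre of a disc $B_j$, and a punctured neighbourhood of $c$ lies in a cell $W$. Since $W$ is attached, Lemma~\ref{lem:paths} gives, for every $s>0$, a loop in $W_s$ that winds once around $c$. Join $c$ to a vertex $v$ by a segment in $D$ followed by a piece of $\gamma_v$. For small $s$ this path does not meet $W_s$, so the winding number is zero, a contradiction. In particular $\nu$ has no atoms.

Near $\partial K$ the ridge consists of the $N$ arcs $\gamma_v$. Near each of its own points it consists of finitely many edges, and there are at least two by Lemma~\ref{lem:local}(a). If there are exactly two, they are the halves of one analytic arc $\{h_i=h_j\}$. So the support $S$ of $\nu$ is a finite graph with analytic arcs, whose leaves are the vertices of $K$ and whose other nodes have degree at least three. It has no cycle, because $\C\setminus S$ is connected.

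If $S$ has $k$ components, Euler's formula for the connected graph $S\cup\partial K$ shows that there are $N-k+1$ cells. For small $s$, the set $\{T<s\}$ lies in a thin collar of $\partial K$, which the arcs $\gamma_v$ cut into $N$ pieces, one along each side. By Lemma~\ref{lem:paths}, no cell is attached to two sides. So there are $N$ cells, and $k=1$. A tree with $N$ leaves and no node of degree two has at most $2N-3$ arcs. This proves (1) and (2).

Finally, $\pi\nu=\bar\partial(2\partial u)$, and $2\partial u=-\phi_j'$ on a cell where $T=h_j$. Let $f$ be a test function supported near an interior point of an arc with the cell $W$ and the branch $h_j$ on its left, and the cell $W'$ and the branch $h_i$ on its right. By Stokes' theorem,
$$
\int f\,d\nu=\frac1\pi\int_W\phi_j'\,\bar\partial f\,dA+\frac1\pi\int_{W'}\phi_i'\,\bar\partial f\,dA
=\frac1{2\pi i}\int_S f\,(\phi_j'-\phi_i')\,dz.
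$$
This is \eqref{dnu}, and the theorem is proved.\hfill{\bf Q.E.D.}

\section{Proof of Theorem~\ref{thm:space}}\label{sec:space}

Let $K\subset\R^d$ be the polytope and $D$ its interior. Let $g=1-U$, where $U$ is the capacitary potential of $K$. By the Riesz representation, it suffices to find infinitely many subharmonic functions $u$ on $\R^d$ that equal $g$ outside $K$ and whose set of harmonicity is dense and connected.

Let $C_j$ be the hyperplanes of the facets, $r_j$ the reflections in them, and $h_j=g\circ r_j$. Comparison with radial harmonic functions in exterior tangent balls gives $g\ge c\dist(\cdot,K)$ on bounded sets. Hence $h_j\ge c\dist(\cdot,C_j)$ on $K$. Let $w$ solve $\Delta w=1$ in $D$ with zero boundary values. Comparison with the solution in a slab gives $0<-w\le c'\dist(\cdot,C_j)$ in $D$. So for every small $\varepsilon>0$,
\begin{equation}\label{above}
\varepsilon w>-h_j\quad\text{in }D,\ \text{for all }j.
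\end{equation}

Fix a point $q$ in the relative interior of the first facet and a dense sequence $(x_k)_{k\geq1}$ in $D$. Let $\ell_k=[q,x_k]$, and fix $x_0\in D$ outside all these segments. The functions
$$
p_k(x)=-\int_{\ell_k}|x-y|^{2-d}\,ds(y)
$$
are negative, subharmonic, and harmonic off $\ell_k$. Since $d\ge3$, $p_k=-\infty$ on $\ell_k$. Choose smooth cut-off functions $0\le\chi_k\le1$, equal to $1$ near $\ell_k$, whose supports meet $\partial K$ only in the relative interior of the first facet. Then $\Delta(\chi_kp_k)\ge-M_k$ for some constants $M_k>0$. Given $\delta>0$, choose $\varepsilon_k>0$ with $\sum\varepsilon_kM_k\le\varepsilon$ and $\sum\varepsilon_k|p_k(x_0)|\le\delta$. Put
$$
u_m=\max\Big(-h_1,\ \varepsilon w+\sum_{k\le m}\varepsilon_k\chi_kp_k\Big)\ \text{ in }D,\qquad u_m=g\ \text{ in }\R^d\setminus D.
$$

The function $u_m$ is subharmonic in $D$ and continuous at every point of $\partial K$. Near a relatively interior point of the $j$-th facet we have $u_m\ge-h_j$ in $D$, by the definition for $j=1$ and by \eqref{above} otherwise. There $u_m$ dominates the harmonic continuation of $g$, with equality on the facet, so it satisfies the sub-mean value inequality. The faces of dimension at most $d-2$ form a closed polar set, which is removable. Hence $u_m$ is subharmonic on $\R^d$, and so is the decreasing limit $u=\lim u_m$.

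Since $p_k$ tends to $-\infty$ at each point of $\ell_k$, we have $u=-h_1$ at all points of $D$ close to $\ell_k$. So $u$ is harmonic near $\ell_k$, including its endpoint $q$. The set of harmonicity of $u$ thus contains the dense connected set $(\R^d\setminus K)\cup\bigcup_k\ell_k$, and is itself dense and connected.

By \eqref{above}, $|u(x_0)-\varepsilon w(x_0)|\le\delta$. Varying $\varepsilon$ and $\delta$ gives infinitely many different functions $u$, and so infinitely many skeletons.\hfill{\bf Q.E.D.}

\end{document}
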